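\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Axion CDM from heterotic M-theory: a sum rule for the decay constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I compute the gluon coupling of the bulk axions of heterotic M-theory for any Calabi-Yau space, gauge bundles and five-branes, to all orders in the warping of the five-dimensional supergravity. The decay constants obey $\sum_kF_k^{-2}=8\pi^2/(\alpha^2M_P^2)-2\pi\int J\wedge\beta_v$, where the gauge coupling $\alpha$, the K\"ahler form $J$ and the five-brane charge $\beta_v$ all refer to the visible wall. The cross theorem on hidden sector mixing becomes an equality, and the QCD axion mass is bounded from both sides. The model independent value 0.52 neV, recently proposed as a lower bound, is an upper bound whenever the visible wall has positive tension.
\end{abstract}

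\maketitle

\section{Introduction}

The QCD axion solves the strong CP problem \cite{PQ}, and its coherent oscillation is a candidate for cold dark matter (CDM) \cite{PWW}. A resonant detector must be tuned to the axion mass $m_a$, so one would like string theory to predict the decay constant $F_a$.

In his review \cite{Kim07}, Kim argued that the antisymmetric tensor field is unlikely to give $F_a\le10^{12}$ GeV. Its model independent (MI) component has \cite{MI,SW}
\begin{equation}
F_{\rm MI}=\frac{\alpha M_P}{2\sqrt2\,\pi}\simeq1.1\times10^{16}\ {\rm GeV},\label{FMI}
\end{equation}
where $M_P$ is the reduced Planck mass and $\alpha=1/25$ is the unified coupling. The corresponding mass is $m_{\rm MI}\simeq0.52$ neV \cite{GHVV}. If another axion has a smaller decay constant, a confining hidden sector tends to make that axion heavy. This is the {\it cross theorem} \cite{Kim07,cross}. It concerns two axions with generic couplings, and it does not give a bound on $F_a$.

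The sharpest statement at present is that of Benabou, Dainelli, Reig and Safdi \cite{BDRS}, who build on \cite{BFRS}. They find $m_a\ge m_{\rm MI}$ in the heterotic string and extend this to its strong coupling limit, heterotic M-theory \cite{HW}. Their evidence that $m_a$ is rarely larger comes from a scan of compactifications.

At strong coupling, however, the Calabi-Yau space $X$ changes its size and shape along the eleventh dimension \cite{W96,LOSW}. Axions were first studied with this warping treated as small \cite{BD}. Strong warping was considered in \cite{SW}, and Im, Nilles and Olechowski \cite{INO} solved the axion mixing for $h^{1,1}=1$ and for an example with $h^{1,1}=2$. The warped K\"ahler potential was obtained in \cite{CST} for $h^{1,1}=1$ and extended to larger $h^{1,1}$ in \cite{CS}.

Here I invert the axion kinetic matrix in closed form for arbitrary $X$, bundles and five-branes. The main new results are the sum rule (\ref{sum}) and the bounds of Theorem 3. They hold throughout the moduli space on which the five-dimensional description applies, and they need no scan.

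\section{Strong CP problem with many axions}

Let us first fix the meaning of $F_a$. The algebra in this section is standard; see \cite{GQR}.

For canonically normalized axions $a_k$, the QCD vacuum angle is
\begin{equation}
\bar\theta=\sum_k\frac{a_k}{F_k}\equiv v\cdot a .
\end{equation}
The sum $|v|^2=\sum_kF_k^{-2}$ depends only on the kinetic term and the anomaly coupling.

Suppose that effects other than QCD fix some linear combinations of the axions. They give a mass matrix $M_0^2\ge0$, whose range ${\cal H}$ is spanned by these combinations. The strong CP problem is solved if the part $v_\perp$ of $v$ orthogonal to ${\cal H}$ is nonzero. Define
\begin{equation}
\frac1{F_a^2}=|v_\perp|^2=\max_{a\perp{\cal H}}\frac{(v\cdot a)^2}{|a|^2}\le|v|^2 .\label{Fa}
\end{equation}

The full mass matrix is $M_0^2+\chi vv^T$, with $\chi$ the topological susceptibility of QCD. The states that couple to gluons satisfy
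\begin{equation}
\frac{\chi}{F_a^2m^2}=1+\chi\sum_l\frac{v_l^2}{M_l^2-m^2},\label{sec}
\end{equation}
where $l$ runs over the eigenvectors of $M_0^2$ in ${\cal H}$ with $v_l\ne0$. Below the smallest $M_l^2$, the left side falls from infinity and the right side rises. There is one root $m_a^2$ in this range, and
\begin{equation}
m_a\le\sqrt\chi/F_a .
\end{equation}
This becomes an equality when $M_l^2\gg\chi|v|^2$. So the upper bounds on $m_a$ below hold for any strength of the mixing, while the lower bounds assume this hierarchy.

\section{Axions from M-theory}

I use the two-derivative five-dimensional theory of \cite{LOSW}, with general bundles and five-branes as in \cite{five}. The assumptions are the following.
\begin{itemize}
\item[(i)] $X$ stays inside its K\"ahler cone along the interval, and moduli stabilization does not distort the supersymmetric background.
\item[(ii)] Color is embedded at level one in the visible $E_8$.
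\item[(iii)] The axions come from the three-form and the five-brane tensors. No U(1) on the walls eats them, and no phase of a charged matter field mixes with them.
\end{itemize}
The word ``exact'' will mean to all orders in the brane charges within this theory. Higher derivative terms and massive modes of $X$ are not included.

\subsection{The background}

Choose units in which the membrane and five-brane tensions are $2\pi$. Expand $J=t^i\omega_i$ in an integral basis with intersection numbers $d_{ijk}$, and set
\begin{gather}
V=\tfrac16d_{ijk}t^it^jt^k,\qquad K_i=\tfrac12d_{ijk}t^jt^k,\nonumber\\
G_{ij}=\int_X\omega_i\wedge*\omega_j=\frac{K_iK_j}{V}-d_{ijk}t^k .
\end{gather}
The matrix $G$ is positive definite, and $Gt=K$.

The visible wall is at $z=z_v$ and the hidden wall at $z=z_h>z_v$. Their gauge couplings are $\alpha=1/V_v$ and $\alpha_h=1/V_h$. Their charges are
\begin{equation}
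\beta_{v,h}=\lambda_{v,h}-\tfrac12c_2(X),
\end{equation}
where $\lambda$ is the instanton class of the bundle, equal to $c_2$ for an SU($N$) bundle. Five-branes at distinct points $z_r$ wrap holomorphic curves $W^r$, with $\beta_v+\sum_rW^r+\beta_h=0$. The four-form flux $n_i$ equals $-\beta_v$ next to the visible wall, jumps by $-W^r$ at $z_r$, and ends at $\beta_h$.

With $b^i=V^{-1/3}t^i$ and $\gamma_{ij}=V^{-1/3}G_{ij}$, the bulk action on the interval is \cite{LOSW}
\begin{align}
S=2\pi\!\int\! d^5x\sqrt{-g}\,\Big[&R-\tfrac12\gamma_{ij}\partial b^i\partial b^j
-\tfrac14\gamma_{ij}{\cal F}^i_{MN}{\cal F}^{jMN}\nonumber\\
&-\frac{(\partial V)^2+(D\sigma)^2+\gamma^{ij}n_in_j}{2V^2}\Big].\label{S5}
\end{align}
Here ${\cal F}^i=dA^i$ and $D\sigma=d\sigma-n\cdot A$. The scalar $\sigma$ has period one. The vacuum angles on the two walls are $2\pi\sigma(z_v)$ and $2\pi\sigma(z_h)$.

Put ${\cal W}=n\cdot b/V$. The potential in the bracket is $\frac12|\partial{\cal W}|^2-\frac13{\cal W}^2$, and each brane has tension $-2\pi\Delta{\cal W}$, with $n=0$ outside the interval. For the metric $e^{2\Phi}dx^2+dy^2$, the supersymmetric solution is therefore the gradient flow
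\begin{gather}
\frac{d\Phi}{dy}=\frac{{\cal W}}6,\qquad\frac{dV}{dy}=n\cdot b,\nonumber\\
V\frac{db_i}{dy}=n_i-\tfrac13(n\cdot b)\,b_i,
\end{gather}
where $b_i=\gamma_{ij}b^j$. In terms of $dz=V^{-2/3}dy$ and $H_i=V^{1/3}b_i=V^{-1/3}K_i$, this says $H'=n$. Hence \cite{LOSW,five}
\begin{gather}
ds_5^2=V^{1/3}g_{\mu\nu}dx^\mu dx^\nu+V^{4/3}dz^2,\label{bg}\\
H(z)=k+\beta_hz-\sum_rW^r\max(z_r-z,0),\label{H}
\end{gather}
with constants $k_i$. The eleven-dimensional metric is $V^{-2/3}ds_5^2+ds_X^2$. The Planck mass measured with $g_{\mu\nu}$ is
\begin{equation}
M_P^2=4\pi I,\qquad I=\int_{z_v}^{z_h}V\,dz .\label{MP}
\end{equation}

We will regard $V$ as a function of $H$, homogeneous of degree three. From now on $\partial$ without an index means $\partial/\partial H$. Differentiating $H=V^{-1/3}K$ gives
\begin{gather}
t\cdot dH=V^{-1/3}dV,\nonumber\\
G\,d(V^{-2/3}t)=-V^{-1/3}dH .
\end{gather}
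So the $H_i$ are good local coordinates, and
\begin{equation}
\partial V=V^{1/3}t,\qquad P\equiv-\partial^2\ln V=V^{-1/3}G^{-1}>0 .\label{P}
\end{equation}
At a five-brane, $V'=n\cdot\partial V$ drops by
\begin{equation}
R_r=W^r\cdot\partial V(z_r)=V^{1/3}\,W^r\cdot t>0 .\label{R}
\end{equation}

\subsection{The axion kinetic matrix}

Each five-brane carries a scalar $\nu_r$, the period of its two-form on $W^r$. Its covariant derivative is $D\nu_r=d\nu_r-W^r\cdot A$. Its kinetic term in the induced eleven-dimensional metric is $-\pi(D\nu_r)^2/(W^r\cdot t)$, which is half the tension times the area times the square of the three-form field strength. Since $n$ jumps by $-W^r$, gauge invariance requires $\sigma$ to jump by $-\nu_r$.

The light fields satisfy $D_z\sigma=0$. They are $x^A=(\theta_v,\theta_h,\zeta^i,\varphi_r)$, where
\begin{gather}
\theta_{v,h}=\sigma(z_{v,h}),\qquad\zeta^i=\int_{z_v}^{z_h}A^i_z\,dz,\nonumber\\
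\varphi_r=\nu_r-W^r\cdot\int_{z_v}^{z_r}A_z\,dz .
\end{gather}
There is one relation among them,
\begin{equation}
\theta_h=\theta_v+\beta_h\cdot\zeta-\sum_r\varphi_r .\label{rel}
\end{equation}

The massive vectors $A^i_\mu$ vanish on the walls. They are sourced by the axion gradients and must be integrated out. Write
\begin{equation}
u=D_\mu\sigma,\qquad e^i={\cal F}^i_{\mu z},\qquad w_r=D_\mu\nu_r ,
\end{equation}
suppress the index $\mu$, and write $x^A$ also for $\partial_\mu x^A$. The term ${\cal F}_{\mu\nu}^2$ is of fourth order in derivatives. Inserting (\ref{bg}), (\ref{P}) and (\ref{R}) in the remaining terms gives ${\cal L}_4=-\pi E$, with
\begin{equation}
E=\int_{z_v}^{z_h}\frac{dz}V\left(u^2+e\cdot P^{-1}e\right)+\sum_r\frac{w_r^2}{R_r}.\label{E}
\end{equation}
The condition $D_z\sigma=0$ and the jump of $\sigma$ become
\begin{equation}
u'=n\cdot e,\qquad\Delta u(z_r)=-w_r .\label{con}
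\end{equation}
The gradients of the light fields are
\begin{gather}
\theta_{v,h}=u(z_{v,h}),\qquad\zeta=\int_{z_v}^{z_h}e\,dz,\nonumber\\
\varphi_r=w_r-W^r\cdot\int_{z_v}^{z_r}e\,dz .\label{x}
\end{gather}

Call $Y=(u,e,w)$ admissible if it obeys (\ref{con}). Every admissible $Y$ with given $x^A$ comes from a vector field, namely $A_\mu=\int_{z_v}^z(\partial_\mu A_z-e)\,dz$. Integrating out $A_\mu$ thus means minimizing $E$ at fixed $x^A$. Canonical fields have $|a|^2=2\pi E_{\rm min}$, so an angle $2\pi q_Ax^A=\sum_ka_k/F_k$ has
\begin{equation}
\sum_k\frac1{F_k^2}=2\pi\|q\|^2,\qquad\|q\|^2=\max_Y\frac{(q_Ax^A)^2}{E}.\label{norm}
\end{equation}

This is a system of $h^{1,1}$ coupled equations whose coefficients are known only implicitly. It can nevertheless be solved.

\medskip\noindent{\bf Theorem 1.} {\it Regard $I$ as a function of the parameters $\ell_A=(-z_v,z_h,k_i,z_r)$ through} (\ref{H}) {\it and} (\ref{MP}). {\it Then $\|q\|^2={\cal G}^{AB}q_Aq_B$, where}
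\begin{equation}
{\cal G}^{AB}=-I\,\frac{\partial^2\ln I}{\partial\ell_A\partial\ell_B}.\label{Hess}
\end{equation}

\noindent{\it Proof.} The derivatives $s^A=\partial I/\partial\ell_A$ are
\begin{equation}
s^A=\Big(V_v,\ V_h,\ \int_{z_v}^{z_h}\!\partial V dz,\ -W^r\!\cdot\!\int_{z_v}^{z_r}\!\partial Vdz\Big).\label{s}
\end{equation}
Let $q=(q_v,q_h,p_i,q_r)$, $\delta=q_A\,\partial/\partial\ell_A$ and $c=\delta I/I$. At fixed $z$,
\begin{equation}
\delta H=\eta(z)\equiv p-\sum_{z_r>z}q_rW^r .
\end{equation}
Define a continuous function $j(z)$ by
\begin{equation}
(Vj)'=cV-\eta\cdot\partial V,\qquad j(z_v)=-q_v .\label{j}
\end{equation}
Since $\delta I=q_vV_v+q_hV_h+\int\eta\cdot\partial V\,dz$, integration gives $j(z_h)=q_h$. Put $\xi=\eta+jn$ and $j_r=j(z_r)$, and define $Y_*$ by
\begin{align}
u_*&=Vj'=cV-\xi\cdot\partial V,\nonumber\\
e_*&=VP\xi=(c-j')\,\partial V-(\partial^2V)\,\xi,\label{star}\\
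w_{*r}&=R_r(q_r-j_r).\nonumber
\end{align}
The second forms follow from (\ref{j}) and from $VP=\partial V\partial V^T/V-\partial^2V$.

First, $Y_*$ is admissible. Between the branes $\xi'=j'n$, so
\begin{equation}
u_*'=(c-j')V'-\xi\cdot(\partial^2V)\,n=n\cdot e_* .
\end{equation}
At $z_r$, $\xi$ jumps by $(q_r-j_r)W^r$, so $\Delta u_*=-w_{*r}$.

Second, for any admissible $Y$ the bilinear form of (\ref{E}) is
\begin{align}
E(Y_*,Y)&=\int\big[(ju)'+\eta\cdot e\big]dz+\sum_r(q_r-j_r)w_r\nonumber\\
&=q_Ax^A(Y).
\end{align}
Here the integral runs over the segments between the branes, and the jumps of $ju$ cancel the terms $j_rw_r$. By the Cauchy-Schwarz inequality, the maximum in (\ref{norm}) is $E(Y_*,Y_*)=q_Ax^A(Y_*)$.

Third, Eq.~(\ref{star}) can be written as
\begin{align}
u_*&=cV-\delta V-jV',\nonumber\\
e_*&=c\,\partial V-\delta(\partial V)-(j\,\partial V)' .
\end{align}
Insert these in (\ref{x}), and use $j(z_{v,h})=\delta z_{v,h}$ and $q_r=\delta z_r$. In $\varphi_r$ the terms $j_rR_r$ cancel. Comparison with (\ref{s}) gives $x^A(Y_*)=cs^A-\delta s^A$ for every $A$. Therefore
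\begin{equation}
\|q\|^2=\frac{(\delta I)^2}I-\delta^2I=-I\,\delta^2\ln I .\qquad\Box
\end{equation}

A Hessian form is what $N=1$ supersymmetry requires in linear multiplet variables \cite{GL}. Its appearance checks the relative normalization of the three terms in (\ref{E}). The relation (\ref{rel}) corresponds to the invariance of $I$ under translations of $z$.

\section{The decay constant}

\subsection{The sum rule}

The function (\ref{H}) does not contain $z_v$ or $z_h$. The wall components of (\ref{Hess}) can therefore be read off:
\begin{gather}
{\cal G}^{vv}=\frac{V_v^2}I(1-\tau_v),\qquad{\cal G}^{hh}=\frac{V_h^2}I(1-\tau_h),\nonumber\\
{\cal G}^{vh}=\frac{V_vV_h}I,\label{walls}
\end{gather}
where
\begin{equation}
\tau_v=-\frac{IV'(z_v)}{V_v^2},\qquad\tau_h=\frac{IV'(z_h)}{V_h^2}.\label{tau}
\end{equation}
Each $\tau$ has the sign of the tension of its wall.

\medskip\noindent{\bf Theorem 2.} {\it Let $J$ be the K\"ahler form on the visible wall, and measure all scales with the eleven-dimensional metric induced on that wall. The gluon couplings of the axions obey}
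\begin{equation}
\sum_k\frac1{F_k^2}=\frac{1-\tau_v}{F_{\rm MI}^2}=\frac{8\pi^2}{\alpha^2M_P^2}-2\pi\int_XJ\wedge\beta_v .\label{sum}
\end{equation}

\noindent{\it Proof.} By (\ref{MP}), $2\pi V_v^2/I=8\pi^2/(\alpha^2M_P^2)$. Together with (\ref{norm}) and (\ref{walls}), this gives the first equality, which is independent of the unit of mass.

The induced metric is $V_v^{-1/3}g_{\mu\nu}$, and with it $M_P^2=4\pi IV_v^{1/3}$. By (\ref{P}), $V'(z_v)=-V_v^{1/3}\beta_v\cdot t$. Hence
\begin{equation}
\tau_v=\frac{\alpha^2M_P^2}{4\pi}\int_XJ\wedge\beta_v ,\label{tauv}
\end{equation}
which gives the second equality. $\Box$
\medskip

Although the right side of (\ref{sum}) is linear in $\beta_v$, no expansion has been made. The length of the interval, the five-branes and the hidden bundle enter only through the measured value of $M_P$.

\subsection{Hidden sector and membrane instantons}

Two effects can make axions heavy. Membrane instantons, which become worldsheet instantons at weak coupling, depend on $\zeta^i$ and $\varphi_r$. A hidden gaugino condensate depends on $\theta_h$. For any set of such terms, Eqs.~(\ref{Fa}) and (\ref{Hess}) determine $F_a$. To state bounds that do not depend on $X$, define
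\begin{equation}
\mu=\frac{F_{\rm MI}}{F_a},\qquad\rho=\left(\frac{\alpha}{\alpha_h}\right)^{1/3}.
\end{equation}
When the heavy states decouple, $\mu=m_a/m_{\rm MI}$.

\medskip\noindent{\bf Theorem 3.} {\it For any set of heavy terms,}
\begin{equation}
\mu^2\le1-\tau_v .\label{up}
\end{equation}
(a) {\it If there is no heavy term,}
\begin{equation}
\mu^2=1-\tau_v\ge\frac{1+3\rho^4}4 .\label{a}
\end{equation}
(b) {\it If the heavy terms are any set of membrane instantons,}
\begin{equation}
\mu^2\ge\frac{\rho^2(1+\rho^2)}2 .\label{b}
\end{equation}
(c) {\it If the only heavy term is a hidden condensate,}
\begin{equation}
\mu^2=1-\tau_v-\frac1{1-\tau_h}\ge\frac{3(1-\rho^4)^2}{4(3+\rho^4)} .\label{c}
\end{equation}
{\it The bounds} (\ref{a}) {\it and} (\ref{c}) {\it are saturated for $h^{1,1}=1$ without five-branes.}
\medskip

\noindent{\it Proof.} Equation (\ref{up}) and the equality in (\ref{a}) follow from (\ref{Fa}) and (\ref{sum}).

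The lower bounds rest on the concavity of
\begin{equation}
\psi(z)=\big(V(z)/V_v\big)^{1/3},
\end{equation}
which runs from $1$ to $\rho$. Concavity of this kind is known for the volume of curve classes \cite{LX}, and here it is easy to derive. Homogeneity gives $PH=\partial\ln V$ and $H\cdot PH=3$. Between the branes,
\begin{equation}
\frac{3\psi''}{\psi}=-\,n\cdot Pn+\frac{(n\cdot PH)^2}{H\cdot PH}\le0,
\end{equation}
by the Cauchy-Schwarz inequality. At a five-brane, $\psi'$ drops because $R_r>0$. So $\psi$ is concave. It is linear if $h^{1,1}=1$ and there are no five-branes.

Now use $\psi'(z_h)\le\psi'(z)\le\psi'(z_v)$ in (\ref{tau}), together with $\int\psi^3\psi'dz=(\rho^4-1)/4$:
\begin{align}
\tau_v&=-3\psi'(z_v)\int\psi^3dz\le\tfrac34(1-\rho^4),\label{tb}\\
\tau_h&=3\rho^{-4}\psi'(z_h)\int\psi^3dz\le\tfrac34(1-\rho^{-4}).\label{thb}
\end{align}
Both are equalities for linear $\psi$. The first proves (\ref{a}).

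In case (c), ${\cal H}$ is spanned by $\theta_h$, so
\begin{equation}
\frac1{F_a^2}=2\pi\left[{\cal G}^{vv}-\frac{({\cal G}^{vh})^2}{{\cal G}^{hh}}\right].
\end{equation}
With (\ref{walls}), this is the equality in (\ref{c}). By (\ref{tb}) and (\ref{thb}),
\begin{equation}
\mu^2\ge\frac{1+3\rho^4}4-\frac{4\rho^4}{3+\rho^4}=\frac{3(1-\rho^4)^2}{4(3+\rho^4)} .
\end{equation}

In case (b), take $u=1$ and $e=w=0$. This configuration is admissible. It has $\theta_v=1$ and $\zeta=\varphi=0$, so no membrane instanton fixes it. Using it as a trial direction in (\ref{Fa}) gives $F_a^{-2}\ge2\pi/\!\int V^{-1}dz$, that is,
\begin{equation}
\mu^2\ge\frac{\int\psi^3dz}{\int\psi^{-3}dz}.
\end{equation}
A concave function lies above its chord. On the chord, the mean of $\psi^3$ is $(1+\rho)(1+\rho^2)/4$ and the mean of $\psi^{-3}$ is $(1+\rho)/(2\rho^2)$. Their ratio is (\ref{b}). $\Box$
\medskip

Equation (\ref{c}) is the exact form of the cross theorem in this theory. For any number of axions, the hidden sector removes $F_{\rm MI}^{-2}/(1-\tau_h)$ from the sum rule, and QCD keeps the rest. No assumption of generic couplings is needed.

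The bound (\ref{b}) is close to optimal. For $h^{1,1}=1$ without five-branes, fixing $\zeta$ is the same as fixing $\theta_v-\theta_h$, and (\ref{walls}) gives
\begin{equation}
\mu^2=\frac{\rho^2(1+\rho^2)}2\cdot\frac{3N}{2(N+4\rho^2)},\label{one}
\end{equation}
where $N=(1+\rho)^2(1+\rho^2)$. The last factor lies between $1$ and $3/2$. For $\alpha_h=2\alpha$, the exact value is $\mu\simeq0.721$ and the bound is $0.717$.

There are two comparisons with known results. For $h^{1,1}=1$, Eqs.~(4.7) and (4.8) of \cite{INO} give $\sum F_k^{-2}\propto(1+3\rho^4)/(\rho^4-1)$ at fixed visible data. Since $M_P^2\propto\rho^4-1$, this is the dependence found in (\ref{a}). Also, by (\ref{tauv}), the inequality $\tau_v<3/4$ is a lower bound on Newton's constant. Witten's linear profile for $V$ gives $\tau_v<1/2$ \cite{W96}, and a particular nonlinear profile was studied in \cite{CK}. Equation (\ref{tb}) covers every $X$ and every five-brane configuration.

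\subsection{The classical axion window}

Only a negative $\int J\wedge\beta_v$ can lower $F_a$, and supersymmetry limits how negative it can be. The visible gauge field solves the Hermitian Yang-Mills equations. Then $\int J\wedge\lambda_v$ is proportional to its Yang-Mills energy and is nonnegative. This is the Bogomolov inequality. With (\ref{Fa}) and (\ref{sum}) it gives
\begin{equation}
\frac1{F_a^2}\le\frac1{F_{\rm MI}^2}+\pi\int_XJ\wedge c_2(X)\label{Bog}
\end{equation}
for all bundles, five-branes and hidden sectors.

To obtain a number, suppose that on the visible wall $J=\sum_it^iD_i$, with nonzero integral nef classes $D_i$ and all $t^i\ge1$. For a simplicial K\"ahler cone, this says that the curves dual to the $D_i$ have at least unit area. The class $\sum_jD_j$ is ample, so
\begin{equation}
D_i\cdot J^2\ge D_i\cdot\Big(\sum_jD_j\Big)^2\ge1 .
\end{equation}
Multiplying by $t^i$ and summing gives $\sum_it^i\le J^3=6/\alpha$.

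Let $C=\max_i c_2\cdot D_i$, and let $M_c=({\rm Vol}\,X)^{-1/6}$ be the compactification scale on the visible wall. Our unit of area is $\alpha^{1/3}/M_c^2$, so
\begin{equation}
\frac1{F_a^2}\le\frac1{F_{\rm MI}^2}+\frac{6\pi C}{\alpha^{2/3}M_c^2}.\label{nogo}
\end{equation}
For $M_c=2\times10^{16}$ GeV and $C\le100$, this gives $F_a>1.5\times10^{14}$ GeV, or $m_a<40$ neV. To reach $10^{12}$ GeV at this $M_c$, one would need $C>2\times10^6$.

Thus, for moderate $C$, no warping and no choice of bundle or five-branes brings a bulk axion into the classical window unless $M_c$ is lowered. This agrees with the low fundamental scale needed in the examples of \cite{SW,INO}.

\section{Axions in the universe}

Suppose that the visible wall has positive tension, $\int J\wedge\beta_v>0$. This holds for the standard embedding on any $X$ that is not flat, since then $\beta_v=c_2(X)/2$. Equation (\ref{up}) gives
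\begin{equation}
m_a<m_{\rm MI}\simeq0.52\ {\rm neV}\times\frac{\alpha^{-1}}{25},
\end{equation}
whatever the heavy terms are. If there are none, Eq.~(\ref{a}) closes the range from below, and for $\alpha=1/25$
\begin{equation}
0.26\ {\rm neV}<m_a<0.52\ {\rm neV}.
\end{equation}
The scan of \cite{BDRS} suggests that instantons usually make the model dependent axions heavy, which is case (b). Table \ref{tab} lists the lower bounds in all three cases.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccc}
\hline
$\alpha_h/\alpha$ & (a) None & (b) Membranes & (c) Condensate\\
\hline
1 & 0.52 & 0.52 & 0\\
2 & 0.38 & 0.37 & 0.15\\
5 & 0.30 & 0.25 & 0.23\\
10 & 0.28 & 0.19 & 0.25\\
\hline
\end{tabular}
\end{center}
\caption{Lower bounds on $m_a$ in neV for $\alpha=1/25$, according to the heavy terms present.}\label{tab}
\end{table}

We can now say when the bound $m_a\ge m_{\rm MI}$ of \cite{BDRS} survives the warping. In cases (a) and (b) it holds if $\alpha_h\le\alpha$, and Theorem 3 strengthens it if $\alpha_h<\alpha$. It fails whenever the visible tension is positive.

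There is no conflict at tree level. The positive mixing term kept in \cite{BDRS} is of second order in $\beta_v$, while the measured coupling differs from the tree level coupling at first order \cite{W96,BD}. Without five-branes, Eq.~(\ref{sum}) gives $\mu\simeq(V_v+V_h)/(2V_v)$ at this order. That is Eq.~(\ref{FMI}) with $\alpha^{-1}$ replaced by the average over the two walls.

This matters for the CDM search. The range from 0.26 to 0.52 neV corresponds to frequencies from 63 to 126 kHz, while the DMRadio-GUT proposal \cite{DMR} starts at about 0.4 neV, or 100 kHz. For $h^{1,1}=1$ without five-branes, $\alpha_h=2\alpha$ already puts the axion below this edge in all three cases.

Such a light axion needs a small initial misalignment. The single field estimate quoted in \cite{Kim07}, scaled with the square of the angle, suggests a few times $10^{-3}$. As usual at this $F_a$, one may appeal to anthropic selection after inflation \cite{anthropic}.

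\section{Conclusion}

In the five-dimensional supergravity of heterotic M-theory, the total gluon coupling of the bulk axions is fixed by the Planck mass and by data on the visible wall. The part taken by a hidden condensate is given by Eq.~(\ref{c}). The concavity of $V^{1/3}$ bounds the axion mass from below, and the Bogomolov inequality bounds it from above. The expectation of \cite{Kim07} that tensor field axions miss the classical window becomes the inequality (\ref{nogo}). For positive visible tension, the axion should be looked for below 0.52 neV.

Three questions are left open. First, I have not computed the corrections from higher derivative terms and massive modes of $X$. At $V_v=25$ they need not be very small, and they grow as $V_h$ decreases, so the numbers above inherit this uncertainty. Second, when a condensate and membrane instantons act together, Theorem 1 gives $F_a$ and the upper bounds on $m_a$ hold, but I have no universal lower bound. Third, axions from the phases of matter fields are outside assumption (iii). These include the axions of an anomalous U(1) and of an approximate Peccei-Quinn symmetry, which remain possible routes to $F_a\le10^{12}$ GeV.

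\end{document}
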